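\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmi}{Theorem}
\renewcommand*{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{defni}[thmi]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\C}{\mathbb{C}}
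\newcommand{\R}{\mathbb{R}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[A Toms--Winter theorem with coefficients]{On a Toms--Winter theorem with coefficients for group actions on \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an action of a second-countable, locally compact group $G$ on a separable \cstar-algebra $A$.
We show that $\alpha$ is equivariantly $\Z$-stable if and only if all the diagonal crossed products $(A\otimes_{\max}C)\rtimes G$ have almost unperforated Cuntz semigroups, and that it is equivariantly $\Oinf$-stable if and only if they are all purely infinite.
No nuclearity, simplicity or amenability is assumed.
In particular, $A$ is $\Z$-stable precisely when the Cuntz semigroup of $A\otimes_{\max}\cstar(\mathbb F_\infty)$ is almost unperforated.
The same method characterises the abelian Rokhlin property, and isometric shift absorption for equivariantly $\Oinf$-stable actions, in terms of crossed products.
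\end{abstract}

\maketitle

\section*{Introduction}

A recurring step in the classification of operator algebras is the construction of central sequences out of structural properties that make no mention of them.
Kirchberg's absorption theorem \cite{KP00} is a prime example: a separable, simple, nuclear, purely infinite \cstar-algebra absorbs the Cuntz algebra $\Oinf$.
Its counterpart for the Jiang--Su algebra $\Z$ is the part of the Toms--Winter conjecture which predicts that comparison of positive elements implies $\Z$-stability.
After fundamental work of Kirchberg--R{\o}rdam \cite{KR02}, Winter \cite{Win12} and Matui--Sato \cite{MS12}, recent preprints show that a separable nuclear \cstar-algebra is $\Oinf$-stable if it is purely infinite \cite{OAIpi}, and $\Z$-stable if its Cuntz semigroup is almost unperforated and suitably divisible \cite{OAItw}.
Both statements fail without nuclearity.

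The classification of group actions likewise rests on hypotheses about central sequences, such as equivariant $\Z$-stability, the Rokhlin property, or isometric shift absorption.
For discrete amenable groups, the first of these is automatic on large classes of simple nuclear $\Z$-stable \cstar-algebras \cite{Sza18kp,OAIeq}.
Much less is known for locally compact groups.
Gabe and Szab\'o \cite{GS} classified the amenable, isometrically shift-absorbing actions on Kirchberg algebras, and pointed out the lack of a more familiar description of this class beyond discrete groups.
For abelian groups, Christensen, Neagu and Szab\'o \cite{CNS}, extending work of Kishimoto, showed that the abelian Rokhlin property amounts to each dual automorphism being approximately inner via approximately invariant elements.

In this article, we show that all these properties are detected by crossed products, for arbitrary separable \cstar-algebras, provided that coefficients are allowed.

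\begin{defni}\label{defn: A}
Let $\alpha\colon G\curvearrowright A$ be a continuous action of a second-countable, locally compact group on a non-zero separable \cstar-algebra.
A \emph{diagonal crossed product} of $\alpha$ is a full crossed product
\[
B_\gamma=(A\otimes_{\max}C)\rtimes_{\alpha\otimes\gamma}G,
\]
where $\gamma\colon G\curvearrowright C$ is a continuous action on a separable unital \cstar-algebra.
\end{defni}

We keep these assumptions on $G$, $A$ and $\alpha$ throughout.
For $\mathcal D\in\{\Z,\Oinf\}$, we call $\alpha$ \emph{equivariantly $\mathcal D$-stable} if it is cocycle conjugate to $\alpha\otimes\id_{\mathcal D}$.
Our main result is the following.

\begin{thmi}[Theorem \ref{thm: absorption}]\label{thm: B}
The action $\alpha$ is equivariantly $\Z$-stable if and only if all its diagonal crossed products have almost unperforated Cuntz semigroups.
It is equivariantly $\Oinf$-stable if and only if all its diagonal crossed products are purely infinite.
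\end{thmi}

No divisibility assumption is needed.
For the trivial group, we obtain versions of the Toms--Winter implication and of Kirchberg's theorem that hold for every separable \cstar-algebra.

\begin{cori}[Corollary \ref{cor: trivial-group}]
A non-zero separable \cstar-algebra $A$ is $\Z$-stable if and only if $\Cu(A\otimes_{\max}\cstar(\mathbb F_\infty))$ is almost unperforated.
It is $\Oinf$-stable if and only if $A\otimes_{\max}\cstar(\mathbb F_\infty)$ is purely infinite.
\end{cori}

In the last section we turn to Rokhlin-type properties, which are governed by the dual (co)action.

\begin{thmi}[Theorem \ref{thm: shift} and Corollary \ref{cor: flows}]\label{thm: D}
The action $\alpha$ is equivariantly $\Oinf$-stable and isometrically shift-absorbing if and only if all its diagonal crossed products are purely infinite and their ideals are invariant under the Fourier algebra of $G$.

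In particular, an action of $\R^k$ on a Kirchberg algebra $A$ has the Rokhlin property if and only if every $B_\gamma$ is purely infinite and has no ideals other than $(A\otimes I)\rtimes\R^k$, for $\gamma$-invariant ideals $I\subseteq C$.
\end{thmi}

With coefficients, the invariance requirement also disappears from the duality theorem of \cite{CNS}.

\begin{thmi}[Theorem \ref{thm: abelian}]
Let $G$ be abelian.
Then $\alpha$ has the abelian Rokhlin property if and only if the dual action on every diagonal crossed product is pointwise approximately inner.
If $A$ is unital and finite, this holds if and only if all these dual actions are trivial on the Cuntz semigroup.
\end{thmi}

These results come from a transfer principle proved in the second section.
The central sequences we seek solve systems of quadratic equations.
Ky Fan's minimax inequality \cite{Fan72} reduces solving such a system in norm to solving it against one functional at a time, continuously in the functional.
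We then use a quasicentral approximate unit to turn this family of scalar problems into one comparison problem in a diagonal crossed product.
The principle has von Neumann algebraic relatives in Connes' description of property $\Gamma$ through $\cstar(M,M')$ \cite{Con76} and in Marrakchi's implementation of binormal states in ultrapowers \cite{Mar25}.
The link between fixed point theorems and nowhere vanishing sections of Hilbert fields goes back to Dixmier--Douady \cite{DD63}.

The coefficients cannot be omitted in general (Remark \ref{rmk: coefficients}), and we do not determine when they can.
In particular, Kishimoto \cite{Kis96} proved that a Rokhlin flow on a unital Kirchberg algebra has a simple, purely infinite crossed product.
The converse for outer flows, which would be a \cstar-analogue of the recent theorem of Houdayer--Marrakchi \cite{HM26}, is not settled here.
Theorem \ref{thm: D} is the version of that converse with coefficients.

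\section{Preliminaries}

Ideals are closed and two-sided, and inner products are linear in the second variable.
We write $B^\dagger$ for the proper unitisation of a \cstar-algebra $B$, and $q=q_+-q_-$ for the decomposition of a self-adjoint element into positive and negative parts.
We fix a left Haar measure on $G$, with modular function $\Delta$, and set $\alpha_f(x)=\int f(g)\alpha_g(x)\,dg$ for $f\in L^1(G)$.
The group acts on $L^1(G)$ by left translation, so that $\alpha_g\circ\alpha_f=\alpha_{g\cdot f}$.

\subsection{Central sequence algebras}

For any \cstar-algebra $B$, let $B_\infty=\ell^\infty(\mathbb N,B)/c_0(\mathbb N,B)$.
Kirchberg's central sequence algebra is
\[
F=F_\infty(A)=(A_\infty\cap A')/(A_\infty\cap A^\perp).
\]
Its unit is represented by any sequential approximate unit of $A$.
We denote the induced, possibly discontinuous, action on $F$ by $\widetilde\alpha$ and its fixed point algebra by $F^\alpha$.

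\begin{theorem}[{\cite[Corollary 3.8]{Sza18}}]\label{thm: McDuff}
For $\mathcal D\in\{\Z,\Oinf\}$, the action $\alpha$ is equivariantly $\mathcal D$-stable if and only if there is a unital $*$-homomorphism $\mathcal D\to F^\alpha$.
\end{theorem}

\begin{rmk}\label{rmk: reindex}
Passing to a subsequence defines a unital equivariant endomorphism of $F$.
If $D_1,D_2\subseteq F^\alpha$ are separable unital \cstar-subalgebras, a sufficiently sparse subsequence therefore yields a unital $*$-homomorphism $D_2\to F^\alpha$ whose range commutes with $D_1$.
By iteration, the infinite maximal tensor power of $D_2$ maps unitally into $F^\alpha$.
\end{rmk}

\subsection{Cuntz comparison}

We write $\precsim$ for Cuntz subequivalence and $[b]$ for classes in the Cuntz semigroup $\Cu(B)$.
This semigroup is \emph{almost unperforated} if $(k+1)x\leq ky$ implies $x\leq y$ for all $k\geq1$.
This holds whenever $B$ is $\Z$-stable \cite[Theorem 4.5]{Ror04}.
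By \cite{KR00}, $B$ is \emph{purely infinite} if and only if $2x=x$ for all $x\in\Cu(B)$.
In that case, positive elements satisfy $a\precsim b$ whenever $a$ lies in the ideal generated by $b$.
Every $\Oinf$-stable \cstar-algebra is purely infinite.
Both almost unperforation and pure infiniteness pass to quotients.

\begin{lemma}\label{lemma: negative}
Let $Q\in M_m(B)$ and $q\in B$ be self-adjoint.
\begin{enumerate}
\item If $\Lambda$ is a positive linear map from $M_m(B)$ to a \cstar-algebra, then $\Lambda(Q)_-\precsim\Lambda(Q_-)$.
\item If $q_-\precsim Q_-$ and $\delta>0$, then $z^*Qz\leq q+\delta1$ for some column $z\in B^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): With $r=\Lambda(Q)_-$, we have $r^3=-r\Lambda(Q)r\leq r\Lambda(Q_-)r$.

(ii): Choose a column $z_0$ with $\|z_0^*Q_-^2z_0-q_-\|\leq\delta$ and set $z=Q_-^{1/2}z_0$.
Then $z^*Qz=-z_0^*Q_-^2z_0\leq-q_-+\delta1\leq q+\delta1$.
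\end{proof}

\subsection{Multipliers of crossed products}\label{subsect: multipliers}

Let $B=B_\gamma$ be a diagonal crossed product, and let $\psi(g)=\langle\xi,u_g\eta\rangle$ be a matrix coefficient of a continuous unitary representation $u$ of $G$ on a Hilbert space $\mathcal K$.
Tensoring the canonical covariant pair in $\mathcal M(B)$ with $u$ gives a representation of $B$ on the Hilbert $B$-module $\mathcal K\otimes B$.
Slicing it with $\xi$ and $\eta$ shows that pointwise multiplication by $\psi$ on $C_c(G,A\otimes_{\max}C)$ extends to a bounded map $m_\psi\colon B\to B$.
For the same reason, if $\xi=(\xi_1,\dots,\xi_m)\in\mathcal K^m$ and $\psi_{ij}(g)=\langle\xi_i,u_g\xi_j\rangle$, then
\[
\Lambda_\xi\colon M_m(B)\to B,\qquad \Lambda_\xi(Q)=\sum_{i,j}m_{\psi_{ij}}(Q_{ij}),
\]
is completely positive.
The matrix coefficients of the left regular representation form the Fourier algebra of $G$.
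If $G$ is abelian, the maps $m_\chi$ for $\chi\in\widehat G$ form the dual action.

\section{A transfer principle}

In this section, we show how comparison in diagonal crossed products produces elements of $F$.
We first fix notation for the quadratic expressions involved.

\begin{notation}
A \emph{monomial} is a tuple $\mu=(a,b,b',f,f')$ with $a,b,b'\in A^\dagger$ and $f,f'\in C_c(G)$.
For a matrix coefficient $\psi$ and $x,x'\in A$, set
\[
\mu^\psi(x,x')=\iint\psi(g^{-1}g')\,\overline{f(g)}f'(g')\;b^*\alpha_g(x)^*a\,\alpha_{g'}(x')b'\,dg\,dg'.
\]
We omit $\psi$ when it is the constant function $1$, so that
\[
\mu(x,x')=b^*\alpha_f(x)^*a\,\alpha_{f'}(x')b'.
\]
For a compact space $Y$, we apply these formulas pointwise to $x,x'\in C(Y,A)$.
Given a bounded linear map $\omega\colon A^\dagger\to C(Y)$ and $c\in C(Y,A)$, we define $\omega[c]\in C(Y)$ by $\omega[c](y)=\omega(c(y))(y)$.
\end{notation}

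Recall Ky Fan's inequality \cite{Fan72}.
If $Y$ is a non-empty compact convex subset of a Hausdorff topological vector space and $\Gamma\colon Y\times Y\to\R$ is lower semicontinuous in the first variable and concave in the second, then some $y_0\in Y$ satisfies $\sup_{y}\Gamma(y_0,y)\leq\sup_y\Gamma(y,y)$.
The point of the next lemma is that the maps $P_t$ need not have any convexity property.

\begin{lemma}\label{lemma: minimax}
Let $N\geq1$.
There are a compact metrisable space $Y$ and maps $\omega_1,\dots,\omega_N\colon A^\dagger\to C(Y)$, each a linear combination of positive maps, with the following property.
If $P_1,\dots,P_N\colon A^m\to A$ and $x\colon Y\to A^m$ are continuous maps with
\[
\Real\sum_{t=1}^N\omega_t[P_t\circ x]\leq\varepsilon\quad\text{on }Y,
\]
then $\sum_t\|P_t(x(y_0))\|\leq\varepsilon$ for some $y_0\in Y$.
\end{lemma}

\begin{proof}
Let $Y$ be the weak$^*$ compact convex set of families $y=(\varphi_{t,k})$, indexed by $1\leq t\leq N$ and $0\leq k\leq3$, of positive functionals on $A^\dagger$ of norm at most one.
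Set $\omega_t(c)(y)=\sum_k\mathrm i^k\varphi_{t,k}(c)$.
Considering real and imaginary parts, we see that
\[
\sup_{y\in Y}\ \Real\sum_t\omega_t(c_t)(y)\geq\sum_t\|c_t\|\qquad\text{for all }c_1,\dots,c_N\in A.
\]
Now apply Ky Fan's inequality to $\Gamma(y,y')=\Real\sum_t\omega_t(P_t(x(y)))(y')$, which is continuous in $y$ and affine in $y'$.
\end{proof}

The following lemma constructs the coefficient algebra.
It lets us use arbitrary elements of a diagonal crossed product in place of continuous functions $Y\to A$.

\begin{lemma}\label{lemma: model}
Let $Y$ be a compact metrisable space, let $\omega_1,\dots,\omega_N\colon A^\dagger\to C(Y)$ be linear combinations of positive maps, and let $\mu_1,\dots,\mu_N$ be monomials.
Let $h\in A$ and $\delta>0$.
Then there exist a diagonal crossed product $B$, elements $q_1,\dots,q_N\in B$, a positive linear map $\Xi\colon B^\dagger\to C(Y)_\infty$, and for each $z\in B^\dagger$ a sequence $(x_n^z)_n$ in $C(Y,A)$, such that the following hold for all $t$, all $z,z'\in B^\dagger$ and all matrix coefficients $\psi$.
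\begin{enumerate}
\item The sequence $\big(\omega_t[\mu_t^\psi(x_n^z,x_n^{z'})]\big)_n$ represents $\Xi(z^*m_\psi(q_t)z')$.
\item Suppose that $\|\psi\|_\infty,\|z\|,\|z'\|\leq1$ and that at least one of $z,z'$ equals $1$.
Then replacing $x_n^1$ by the constant function $h$ in \textup{(i)} changes the resulting element of $C(Y)_\infty$ by at most $\delta$ in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu_t=(a_t,b_t,b_t',f_t,f_t')$.

\emph{Step 1: a covariant representation.}
By polarisation, each map $c\mapsto\omega_t(b_t^*cb_t')$ is a linear combination of positive maps.
These are completely positive since $C(Y)$ is commutative.
The direct sum of their Stinespring modules is a separable Hilbert $C(Y)$-module $E$, with a unital representation $\pi$ of $A^\dagger$, a vector $\Omega$ and adjointable operators $p_t$ commuting with $\pi(A^\dagger)$, such that
\[
\omega_t(b_t^*cb_t')=\langle\Omega,p_t\pi(c)\Omega\rangle\qquad\text{for all }c\in A^\dagger.
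\]
On $\mathcal H=L^2(G)\otimes E$, viewed as a completion of $C_c(G,E)$, define
\[
(\Pi(a)\eta)(g)=\pi(\alpha_{g^{-1}}(a))\eta(g),\qquad(\lambda_r\eta)(g)=\eta(r^{-1}g),
\]
and let $M_\varphi$ be multiplication by $\varphi\in C_0(G)$.
Then $(\Pi,\lambda)$ is covariant, and $\Pi(A^\dagger)$ commutes with every $M_\varphi$ and with $p_t=1\otimes p_t$.
Together, $\Pi$, $M$ and $\lambda$ form a covariant representation of $A^\dagger\otimes C_0(G)=C_0(G,A^\dagger)$ with the diagonal action.

Define $\kappa_t\in C_c(G,C_0(G,A^\dagger))$ by
\[
\kappa_t(r)(g)=\overline{f_t(g^{-1})}\,\Delta(g^{-1})\,f_t'(g^{-1}r)\,\alpha_g(a_t).
\]
Let $T_t^\psi\in\mathcal L(\mathcal H)$ be the product of $p_t$ with the integrated form of $r\mapsto\psi(r)\kappa_t(r)$.
Then $\|T_t^\psi\|\leq\|\psi\|_\infty\|p_t\|\|\kappa_t\|_1$ and
\[
(T_t^\psi\eta')(g)=\overline{f_t(g^{-1})}\,\Delta(g^{-1})\,p_t\pi(a_t)\int\psi(r)f_t'(g^{-1}r)\,\eta'(r^{-1}g)\,dr.
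\]
Substituting first $g^{-1}$ for $g$ and then $g'=gr$, we get
\[
\langle\eta,T_t^\psi\eta'\rangle=\iint\psi(g^{-1}g')\,\overline{f_t(g)}f_t'(g')\,\big\langle\eta(g^{-1}),p_t\pi(a_t)\eta'(g'^{-1})\big\rangle\,dg\,dg'
\]
for $\eta,\eta'\in C_c(G,E)$.

For $x=\sum_la_l\otimes c_l$ in the algebraic tensor product $A^\dagger\odot C(Y)$ and $\eta\in\mathcal H$, write $x\eta=\sum_l\Pi(a_l)\eta c_l$.
Choose $w\in C_c(G)$ with $0\leq w\leq1$ and $w(g^{-1})=1$ whenever $g$ lies in the support of some $f_t$ or $f_t'$.
With $\zeta_0=w\otimes\Omega$, the last formula gives
\begin{equation}\label{eq: forms}
\langle x\zeta_0,T_t^\psi x'\zeta_0\rangle=\omega_t[\mu_t^\psi(x,x')]\qquad\text{for all }x,x'\in A\odot C(Y).
\end{equation}

\emph{Step 2: approximately central operators.}
Let $\mathcal N_0$ be the closure of $(A^\dagger\odot C(Y))\zeta_0$.
This submodule need not be complemented, so we construct a substitute for the projection onto it.

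Fix a compact symmetric neighbourhood $U$ of the identity and $v\in C_c(G)$ with $v=1$ on $U\cdot\supp(w)$.
Set $\zeta=v\otimes\Omega$ and let $\mathcal N$ be the closure of $(A^\dagger\odot C(Y))\zeta$.
For $g\in U$ we have $M_w\lambda_g\zeta=\zeta_0$, and so covariance gives
\begin{equation}\label{eq: range}
M_w\lambda_g\mathcal N\subseteq\mathcal N_0\qquad\text{for all }g\in U.
\end{equation}
The closed span $J$ of the operators $\eta\langle\eta',\cdot\,\rangle$, for $\eta,\eta'\in\mathcal N$, is an ideal in the separable \cstar-algebra $J+\Pi(A^\dagger)$.
Let $(e_n)_n$ be a quasicentral approximate unit of $J$ \cite{Arv77}.
Then $e_n\mathcal H\subseteq\mathcal N$ and $e_n\zeta\to\zeta$.

Choose $\delta'>0$ with $4\delta'\|h\|^2\|\zeta\|\|p_t\|\|\kappa_t\|_1\leq\delta$ for all $t$.
Take a positive $k\in C_c(G)$ of integral one, supported in $U$, such that $\|\lambda_g\zeta-\zeta\|\leq\delta'$ for $g\in\supp(k)$.
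Define contractions
\[
d_n=M_w\int k(g)\,\lambda_ge_n\lambda_g^*\,dg.
\]
The integrand is norm continuous because $e_n$ is compact.
These operators have four properties.
\begin{enumerate}[label=(\alph*)]
\item $d_n\mathcal H\subseteq\mathcal N_0$, by \eqref{eq: range}.
\item $\limsup_n\|d_n\zeta-\zeta_0\|\leq2\delta'$, since $e_n\zeta\to\zeta$ and $M_w\zeta=\zeta_0$.
\item $\|[d_n,\Pi(a)]\|\leq\int k(g)\|[e_n,\Pi(\alpha_{g^{-1}}(a))]\|\,dg\to0$ for all $a\in A^\dagger$.
\item $\|\lambda_gd_n\lambda_g^*-d_n\|\leq\|g\cdot w-w\|_\infty+\|g\cdot k-k\|_1$ for all $g\in G$ and all $n$.
\end{enumerate}

\emph{Step 3: the coefficient algebra.}
Let $D\subseteq\ell^\infty(\mathbb N,\mathcal L(\mathcal H))$ consist of the sequences whose orbit under conjugation by $\lambda$ is norm continuous, and let $D_0\subseteq D$ be the ideal of null sequences.
By (d), the sequence $(d_n)_n$ defines an element $d\in D/D_0$.
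Let $(C,\gamma)$ be the unital $G$-invariant \cstar-subalgebra of $D/D_0$ generated by $d$ and the constant sequences $p_t$ and $M_\varphi$.
It is separable, and it commutes with $\Pi(A^\dagger)$ by (c).
We obtain an equivariant $*$-homomorphism $A^\dagger\otimes_{\max}C\to D/D_0$.

Each coordinate evaluation of $D$ forms a covariant pair with $\lambda$.
This gives a $*$-homomorphism $D\rtimes G\to\ell^\infty(\mathbb N,\mathcal L(\mathcal H))$, which maps $D_0\rtimes G$ into the null sequences.
As full crossed products preserve short exact sequences, we obtain
\[
\Theta\colon(A^\dagger\otimes_{\max}C)\rtimes G\longrightarrow(D/D_0)\rtimes G\longrightarrow\mathcal L(\mathcal H)_\infty.
\]
The domain contains $B=B_\gamma$ as an ideal, and we extend $\Theta|_B$ unitally to $B^\dagger$.
We regard $\kappa_t$ as an element of the domain through the map $M\colon C_0(G)\to C$, and set
\[
q_t=(h\otimes d)^*(1\otimes p_t)\,\kappa_t\,(h\otimes d)\in B.
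\]
Then $\Theta(m_\psi(q_t))$ is represented by $\big(d_n^*\Pi(h)^*T_t^\psi\Pi(h)d_n\big)_n$.

For $z\in B^\dagger$, choose a bounded sequence $(z_n)_n$ representing $\Theta(z)$, and let $\Xi(z)$ be the class of $(\langle\zeta,z_n\zeta\rangle)_n$.
This defines a positive linear map.
By (a), and because $h\in A$, there are $x_n^z\in A\odot C(Y)$ with
\[
\|x_n^z\zeta_0-\Pi(h)d_nz_n\zeta\|\longrightarrow0.
\]
Now (i) follows from \eqref{eq: forms}.
For (ii), note that $\limsup_n\|x_n^1\zeta_0-h\zeta_0\|\leq2\delta'\|h\|$ by (b).
Moreover, $\|h\zeta_0\|$ and $\limsup_n\|x_n^z\zeta_0\|$ are at most $\|h\|\|\zeta\|$ when $\|z\|\leq1$.
Thus (ii) follows from \eqref{eq: forms} and the choice of $\delta'$.
\end{proof}

\begin{defn}
A \emph{system of relations} is a triple $(\mathcal S,u,\xi)$, where $\mathcal S\subseteq M_m$ is a self-adjoint subspace containing $1$, $u$ is a continuous unitary representation of $G$ on a Hilbert space $\mathcal K$, and $\xi=(\xi_1,\dots,\xi_m)$ is a tuple in the unit ball of $\mathcal K$.
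A \emph{solution in $F$} is a tuple of bounded equivariant linear maps $y_1,\dots,y_m\colon L^1(G)\to F$ such that
\begin{equation}\label{eq: solution}
\sum_{i,j}s_{ij}\,y_i(f)^*y_j(f')=\sum_{i,j}s_{ij}\,\langle u(f)\xi_i,u(f')\xi_j\rangle1
\end{equation}
for all $s\in\mathcal S$ and $f,f'\in L^1(G)$.
\end{defn}

\begin{rmk}\label{rmk: character}
Suppose that $u_g=\chi(g)1$ for a character $\chi$.
Taking $s=1$ in \eqref{eq: solution} shows that $y_i(f)=0$ whenever $\int\chi f=0$.
Hence $y_i(f)=(\int\chi f)w_i$ for elements $w_i\in F$.
These satisfy $\widetilde\alpha_g(w_i)=\chi(g)w_i$ and $\sum s_{ij}w_i^*w_j=\sum s_{ij}\langle\xi_i,\xi_j\rangle1$ for $s\in\mathcal S$.
\end{rmk}

\begin{notation}\label{notation: countable}
Fix an approximate unit $(h_n)_n$ of $A$ such that $\|\alpha_g(h_n)-h_n\|\to0$ uniformly on compact sets \cite[Lemma 1.4]{Kas88}.
Let $G_0\subseteq G$ be a countable dense subgroup.
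Let $\mathcal F\subseteq C_c(G)$ be a countable set which is dense in $L^1(G)$ and closed under convolution and translation by $G_0$.
Let $A_0\subseteq A^\dagger$ be a countable dense set which contains $1$ and is closed under products and adjoints.
We denote by $\mathfrak M$ the countable set of monomials with entries in $A_0$ and $\mathcal F$.
\end{notation}

\begin{lemma}\label{lemma: limit}
Let $(\mathcal S,u,\xi)$ be a system of relations and $\psi_{ij}(g)=\langle\xi_i,u_g\xi_j\rangle$.
Suppose that elements $x_{i,n}\in A$ satisfy
\[
\lim_{n\to\infty}\sum_{i,j}s_{ij}\big(\mu(x_{i,n},x_{j,n})-\mu^{\psi_{ij}}(h_n,h_n)\big)=0
\]
for all $s\in\mathcal S$ and $\mu\in\mathfrak M$.
Then there is a solution in $F$ such that $y_i(f)$ is represented by $(\alpha_f(x_{i,n}))_n$ for every $f\in\mathcal F$.
\end{lemma}

\begin{proof}
By approximate invariance of $(h_n)_n$, for every monomial $\mu=(a,b,b',f,f')$ we have
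\[
\mu^{\psi_{ij}}(h_n,h_n)-\langle u(f)\xi_i,u(f')\xi_j\rangle\,b^*h_nah_nb'\longrightarrow0.
\]
Let $f\in\mathcal F$.
Taking $s=1$ and $\mu=(1,1,1,f,f)$ shows that $(\alpha_f(x_{i,n}))_n$ is bounded.
For $a\in A_0$, expanding the square into four monomials gives
\[
\sum_i\big|[a,\alpha_f(x_{i,n})]\big|^2-\sum_i\|u(f)\xi_i\|^2\,\big|[a,h_n]\big|^2\longrightarrow0.
\]
Since $[a,h_n]\to0$, the sequence $(\alpha_f(x_{i,n}))_n$ is central and defines an element $y_i(f)\in F$.
The same is then true for $f$ in the linear span of $\mathcal F$.
Equation \eqref{eq: solution} holds on this span, because $(h_n^2)_n$ represents the unit.
In particular $\|y_i(f)\|\leq\sqrt m\,\|f\|_1$, so the maps $y_i$ extend to $L^1(G)$ and still satisfy \eqref{eq: solution}.

Finally, let $f=f_1*f_2$ with $f_1,f_2\in\mathcal F$.
Then $y_i(f)$ is represented by $\alpha_{f_1}$ applied to a bounded sequence, so $g\mapsto\widetilde\alpha_g(y_i(f))$ is norm continuous.
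This map agrees with $g\mapsto y_i(g\cdot f)$ on $G_0$, and hence on $G$.
Such functions $f$ are dense in $L^1(G)$, so $y_i$ is equivariant.
\end{proof}

\begin{theorem}\label{thm: transfer}
Let $(\mathcal S,u,\xi)$ be a system of relations.
Suppose that
\[
\Lambda_\xi(Q)_-\precsim Q_-
\]
for every diagonal crossed product $B$ and every self-adjoint $Q\in\mathcal S\otimes B\subseteq M_m(B)$.
Then the system has a solution in $F$.
\end{theorem}

\begin{proof}
Let $h\in A$ and $\varepsilon>0$, let $s^1,\dots,s^N\in\mathcal S$, and let $\mu_1,\dots,\mu_N$ be monomials.
Define $P_t\colon A^m\to A$ by
\[
P_t(x)=\sum_{i,j}s^t_{ij}\big(\mu_t(x_i,x_j)-\mu_t^{\psi_{ij}}(h,h)\big).
\]
We claim that $\sum_t\|P_t(x)\|\leq\varepsilon$ for some $x\in A^m$.

Take $Y$ and $\omega_t$ from Lemma \ref{lemma: minimax}.
Choose $\delta>0$ with $\delta(1+\sum_{t,i,j}|s^t_{ij}|)<\varepsilon$, and take $B$, $q_t$, $\Xi$ and $x_n^z$ from Lemma \ref{lemma: model}.
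The element $Q=\Real\sum_ts^t\otimes q_t$ belongs to $\mathcal S\otimes B$.
By the hypothesis and Lemma \ref{lemma: negative}(ii), there is a column $z=(z_1,\dots,z_m)\in B^m$ with $\Xi(z^*Qz-\Lambda_\xi(Q))\leq\delta1$.
Here
\[
z^*Qz-\Lambda_\xi(Q)=\Real\sum_{t,i,j}s^t_{ij}\big(z_i^*q_tz_j-m_{\psi_{ij}}(q_t)\big).
\]
Let $x_n=(x_n^{z_1},\dots,x_n^{z_m})\colon Y\to A^m$.
The two assertions of Lemma \ref{lemma: model} give
\[
\limsup_{n\to\infty}\ \max_Y\ \Real\sum_t\omega_t[P_t\circ x_n]\leq\delta+\delta\sum_{t,i,j}|s^t_{ij}|<\varepsilon.
\]
The claim follows by applying Lemma \ref{lemma: minimax} to $x_n$ for large $n$.

Now enumerate the pairs $(s,\mu)$ with $s$ in a basis of $\mathcal S$ and $\mu\in\mathfrak M$.
Applying the claim to the first $n$ pairs, with $h=h_n$ and $\varepsilon=1/n$, yields elements $x_{i,n}$ as in Lemma \ref{lemma: limit}.
\end{proof}

\section{Equivariant absorption}

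In this section, we prove Theorem \ref{thm: B}.
The first step shows that comparison in the crossed products already forces divisibility in $F^\alpha$.

\begin{lemma}\label{lemma: divisible}
Suppose that all diagonal crossed products have almost unperforated Cuntz semigroups.
Then for every $n\geq2$, there is a c.p.c.\ order zero map $\rho\colon M_n\to F^\alpha$ with $[1]\leq(n+1)[\rho(e_{11})]$.
\end{lemma}

\begin{proof}
Index $M_n\otimes M_{n+1}$ by pairs $(j,l)$ with $1\leq j\leq n$ and $0\leq l\leq n$, and set
\[
\mathcal S=\C1+\ker(\Tr)\otimes M_{n+1}.
\]
Let $u$ be the trivial representation on $\C^n$.
Let $\xi_{1,0},\dots,\xi_{n,0}$ be an orthonormal basis, and set $\xi_{j,l}=0$ for $l\neq0$.

Let $B$ be a diagonal crossed product and let $Q\in\mathcal S\otimes B$ be self-adjoint.
Its partial trace over $M_n$ has the form $(\Tr\otimes\id)(Q)=1_{n+1}\otimes q$, and $q=\Lambda_\xi(Q)$.
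The partial trace is a sum of $n$ compressions, so Lemma \ref{lemma: negative}(i) gives
\[
(n+1)[q_-]\leq[(\Tr\otimes\id)(Q_-)]\leq n[Q_-].
\]
Hence $q_-\precsim Q_-$.
By Theorem \ref{thm: transfer} and Remark \ref{rmk: character}, there are $w_{j,l}\in F^\alpha$ with
\[
w_{j,l}^*w_{j',l'}=\delta_{jj'}\,w_{1,l}^*w_{1,l'}\qquad\text{and}\qquad\sum_lw_{1,l}^*w_{1,l}=1.
\]
Define a completely positive map by $\rho(e_{jj'})=\sum_lw_{j,l}w_{j',l}^*$.
The first relation gives $\rho(s)\rho(s')=\rho(1)\rho(ss')$ for $s,s'\in M_n$, so $\rho$ has order zero.
The second gives $[1]\leq\sum_l[w_{1,l}w_{1,l}^*]\leq(n+1)[\rho(e_{11})]$.
It remains to rescale $\rho$.
\end{proof}

The passage from central divisibility to $\Z$ follows well-known arguments of R{\o}rdam and Winter \cite{Ror04,RW10}.

\begin{lemma}\label{lemma: Z}
If the conclusion of Lemma \ref{lemma: divisible} holds, then there is a unital $*$-homomorphism $\Z\to F^\alpha$.
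\end{lemma}

\begin{proof}
Let $a,a'$ be positive matrices over $F^\alpha$ with $6[a]\leq5[a']$.
We first show that $[a]\leq[a']$.
The inequality holds in some separable unital subalgebra $D_1\subseteq F^\alpha$.
By assumption, another such subalgebra $D_2$ contains a positive element $b$ with $5[b]\leq[1]\leq6[b]$ in $\Cu(D_2)$.
In $\Cu(D_1\otimes_{\max}D_2)$ we then have
\[
[a\otimes1]\leq6[a\otimes b]\leq5[a'\otimes b]\leq[a'\otimes1].
\]
By Remark \ref{rmk: reindex}, the inclusion of $D_1$ extends to a $*$-homomorphism $D_1\otimes_{\max}D_2\to F^\alpha$.
Thus $[a]\leq[a']$.

Now take $\rho$ for $n=4$ and set $b_j=\rho(e_{jj})$.
Since $1$ is a projection, there is $\eta>0$ such that $x=[(b_1-\eta)_+]$ satisfies $[1]\leq5x$.
With $\varphi(t)=\min(t/\eta,1)$, the elements
\[
c_1=\varphi(b_1)+\varphi(b_2),\qquad c_2=\varphi(b_3)+\varphi(b_4)
\]
are orthogonal, Murray--von Neumann equivalent positive contractions.
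The element $r=1-c_1-c_2$ is orthogonal to each $(b_j-\eta)_+$, so $[r]+4x\leq[1]\leq5x$.
By induction, $j[r]+4x\leq(j+4)x$ for all $j$.
In particular $6[r]\leq5\cdot2x$.
By the first paragraph,
\[
[1-c_1-c_2]\leq2x\leq[(c_1-\varepsilon)_+]\qquad\text{for }0<\varepsilon<1.
\]
By \cite[Proposition 5.1]{RW10}, such a pair $c_1,c_2$ gives a unital $*$-homomorphism from the dimension drop algebra $Z_{2,3}$ to $F^\alpha$.
Hence $Z_{2,3}^{\otimes\infty}$ maps unitally into $F^\alpha$ by Remark \ref{rmk: reindex}.
This infinite tensor power is $\Z$-stable by \cite[Theorem 1.1]{DT09}.
\end{proof}

\begin{theorem}\label{thm: absorption}
Let $\alpha\colon G\curvearrowright A$ be a continuous action of a second-countable, locally compact group on a non-zero separable \cstar-algebra.
The following are equivalent:
\begin{enumerate}
\item $\alpha$ is equivariantly $\Z$-stable;
\item every diagonal crossed product is $\Z$-stable;
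\item every diagonal crossed product has an almost unperforated Cuntz semigroup.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}[resume]
\item $\alpha$ is equivariantly $\Oinf$-stable;
\item every diagonal crossed product is $\Oinf$-stable;
\item every diagonal crossed product is purely infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\alpha$ is equivariantly $\mathcal D$-stable, then so is $\alpha\otimes\gamma$, and therefore $B_\gamma\cong B_\gamma\otimes\mathcal D$.
With the facts recalled in the first section, this gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v)$\Rightarrow$(vi).
The implication (iii)$\Rightarrow$(i) combines Lemmas \ref{lemma: divisible} and \ref{lemma: Z} with Theorem \ref{thm: McDuff}.

Assume (vi).
Take $\mathcal S=M_2$, the trivial representation on $\C^2$, and an orthonormal basis $\xi_1,\xi_2$.
Then $\Lambda_\xi(Q)=Q_{11}+Q_{22}$.
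For self-adjoint $Q$, Lemma \ref{lemma: negative}(i) gives $[\Lambda_\xi(Q)_-]\leq2[Q_-]=[Q_-]$.
By Theorem \ref{thm: transfer} and Remark \ref{rmk: character}, $F^\alpha$ contains two isometries with orthogonal ranges, and hence a unital copy of $\Oinf$.
Theorem \ref{thm: McDuff} yields (iv).
\end{proof}

\begin{cor}\label{cor: trivial-group}
A non-zero separable \cstar-algebra $A$ is $\Z$-stable if and only if $\Cu(A\otimes_{\max}\cstar(\mathbb F_\infty))$ is almost unperforated.
It is $\Oinf$-stable if and only if $A\otimes_{\max}\cstar(\mathbb F_\infty)$ is purely infinite.
\end{cor}

\begin{proof}
For every separable unital $C$, the algebra $A\otimes_{\max}C$ is a quotient of $A\otimes_{\max}\cstar(\mathbb F_\infty)$.
Apply Theorem \ref{thm: absorption} to the trivial group.
\end{proof}

The comparison hypothesis can be weakened further using the recent preprint \cite{OAIchar}.
It shows that a separable unital \cstar-algebra is $\Z$-stable if its central sequence algebra has no characters.
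Only the next corollary depends on that result.
Recall that $\Cu(B)$ has \emph{$m$-comparison} if $x\leq y_0+\dots+y_m$ whenever, for each $i$, one has $(k+1)x\leq ky_i$ for some $k\geq1$.

\begin{cor}
If the Cuntz semigroup of each diagonal crossed product has $m$-comparison for some $m$, then $\alpha$ is equivariantly $\Z$-stable.
\end{cor}

\begin{proof}
One value of $m$ works for all coefficients.
Indeed, given a sequence $(C_n,\gamma_n)$, each $B_{\gamma_n}$ is a direct summand of the diagonal crossed product with coefficients $(\bigoplus_nC_n)^\dagger$.

Let $k=3(m+1)$ and $\mathcal S=\C1+\ker(\Tr)\otimes\C^k\subseteq M_2\otimes M_k$, where $\C^k$ is the diagonal.
Choose $u$ and $\xi$ as in the proof of Lemma \ref{lemma: divisible}.
A self-adjoint $Q\in\mathcal S\otimes B$ is a direct sum of $k$ blocks $Q_l\in M_2(B)$, each with partial trace $q=\Lambda_\xi(Q)$.
Thus $[q_-]\leq2[(Q_l)_-]$ for all $l$.
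Grouping the blocks in threes, we can write $[Q_-]=y_0+\dots+y_m$ with $3[q_-]\leq2y_i$.
Hence $q_-\precsim Q_-$.

Theorem \ref{thm: transfer} now gives $w_{j,l}\in F^\alpha$ with
\[
w_{1,l}^*w_{2,l}=0,\qquad w_{1,l}^*w_{1,l}=w_{2,l}^*w_{2,l},\qquad\sum_lw_{1,l}^*w_{1,l}=1.
\]
These elements generate a unital \cstar-algebra $D$ without characters.
Since $D$ maps unitally into the central sequence algebra of its infinite maximal tensor power, that tensor power is $\Z$-stable by \cite{OAIchar}.
We conclude by Remark \ref{rmk: reindex} and Theorem \ref{thm: McDuff}.
\end{proof}

\section{Rokhlin-type properties}

In this section, we apply the transfer principle with non-trivial representations of $G$.
Let $u$ be a continuous unitary representation on $\mathcal K$.
By a \emph{copy of $u$ in $F$}, we mean an equivariant linear map $\mathfrak s\colon\mathcal K\to F$ with $\mathfrak s(\xi)^*\mathfrak s(\eta)=\langle\xi,\eta\rangle1$.
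Following \cite{GS}, $\alpha$ is \emph{isometrically shift-absorbing} if $F$ contains a copy of the left regular representation $\lambda$.

\begin{lemma}\label{lemma: implement}
Let $\mathfrak s$ be a copy of $u$ in $F$ and $\psi(g)=\langle\xi,u_g\eta\rangle$.
If $(s_n)_n$ and $(t_n)_n$ are bounded central sequences representing $\mathfrak s(\xi)$ and $\mathfrak s(\eta)$, then $s_n^*bt_n\to m_\psi(b)$ for every element $b$ of a diagonal crossed product.
\end{lemma}

\begin{proof}
It suffices to consider functions $b(g)=\varphi(g)\,a\otimes c$ with $\varphi\in C_c(G)$.
Then $s_n^*bt_n$ is the function $g\mapsto\varphi(g)\,s_n^*a\alpha_g(t_n)\otimes c$.
For every $g$ we have $s_n^*a\alpha_g(t_n)\to\psi(g)a$, so the claim follows by dominated convergence.
\end{proof}

\begin{theorem}\label{thm: shift}
The following are equivalent:
\begin{enumerate}
\item $\alpha$ is equivariantly $\Oinf$-stable and isometrically shift-absorbing;
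\item every diagonal crossed product $B$ is purely infinite, and $m_\psi(J)\subseteq J$ for every ideal $J\subseteq B$ and every $\psi$ in the Fourier algebra of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{thm: absorption} and Lemma \ref{lemma: implement}.

Assume (ii).
Then $\alpha$ is equivariantly $\Oinf$-stable by Theorem \ref{thm: absorption}.
The group von Neumann algebra is in standard form on the separable space $L^2(G)$, so $\lambda$ has a cyclic unit vector $\xi$.
Set $\psi(g)=\langle\xi,\lambda_g\xi\rangle$.
If $q\in B$ is self-adjoint, then $m_\psi(q_-)$ lies in the ideal generated by $q_-$.
By Lemma \ref{lemma: negative}(i) and pure infiniteness,
\[
m_\psi(q)_-\precsim m_\psi(q_-)\precsim q_-.
\]
Theorem \ref{thm: transfer} gives a solution $y$ of $(\C,\lambda,\xi)$ in $F$.
By \eqref{eq: solution}, the assignment $\lambda(f)\xi\mapsto y(f)$ is well defined and extends to a copy of $\lambda$ in $F$.
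\end{proof}

\begin{cor}\label{cor: flows}
An action $\alpha$ of $\R^k$ on a Kirchberg algebra $A$ has the Rokhlin property if and only if every diagonal crossed product $B_\gamma$ is purely infinite and each of its ideals has the form $(A\otimes I)\rtimes\R^k$ for a $\gamma$-invariant ideal $I\subseteq C$.
\end{cor}

\begin{proof}
For these actions, the Rokhlin property is equivalent to isometric shift absorption \cite[Section 6]{GS}, and it implies equivariant $\Oinf$-stability \cite[Corollary B]{Sza19}.
It is therefore equivalent to condition (ii) of Theorem \ref{thm: shift}.
The Fourier algebra acts by integrating the dual action against $L^1$-functions, so the two have the same invariant ideals.
By Takai duality, these are the crossed products of the invariant ideals of $A\otimes C$.
Since $A$ is simple and nuclear, every ideal of $A\otimes C$ has the form $A\otimes I$.
\end{proof}

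Now let $G$ be abelian.
As in \cite{CNS}, $\alpha$ has the \emph{abelian Rokhlin property} if for each $\chi\in\widehat G$, some unitary $w\in F$ satisfies $\widetilde\alpha_g(w)=\chi(g)w$ for all $g\in G$.
We call an automorphism $\theta$ of a separable \cstar-algebra $B$ \emph{approximately inner} if there are contractions $v_k\in B$ such that $v_k^*v_k$ and $v_kv_k^*$ converge strictly to $1$ and $v_kbv_k^*\to\theta(b)$ for all $b\in B$.

\begin{theorem}\label{thm: abelian}
Let $G$ be abelian and consider the following statements:
\begin{enumerate}
\item $\alpha$ has the abelian Rokhlin property;
\item on every diagonal crossed product, each dual automorphism $m_\chi$ is approximately inner;
\item on every diagonal crossed product, each $m_\chi$ induces the identity on the Cuntz semigroup;
\item for each $\chi\in\widehat G$, some isometry $w\in F$ satisfies $\widetilde\alpha_g(w)=\chi(g)w$ for all $g\in G$.
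\end{enumerate}
Then \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Leftrightarrow$\textup{(iv)}.
If $A$ is unital and finite, all four statements are equivalent.
\end{theorem}

\begin{proof}
If (iii) holds, then $m_\chi(q)_-=m_\chi(q_-)\precsim q_-$ for self-adjoint $q$.
Theorem \ref{thm: transfer} and Remark \ref{rmk: character}, applied to $(\C,\chi,1)$, give (iv).
If (iv) holds, Lemma \ref{lemma: implement} shows that $m_\chi(b)\precsim b$ for every positive $b$ in the stabilisation.
Applying this to $\overline\chi$ as well gives (iii).
Clearly (i) implies (iv).
The converse holds if $A$ is unital and finite, because $F\subseteq A_\infty$ is then finite.
The abelian Rokhlin property passes from $\alpha$ to $\alpha\otimes\gamma$, so (i)$\Rightarrow$(ii) is part of \cite[Theorem B]{CNS}.

It remains to prove (ii)$\Rightarrow$(i).
Fix $\chi\in\widehat G$.
We construct isometries for $\chi$ and $\overline\chi$ that are adjoint to each other.
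Let $h\in A$ and $\varepsilon>0$.
Consider finitely many maps $P_1,\dots,P_N\colon A^2\to A$, where $P_t(x_1,x_2)$ is one of
\begin{equation}\label{eq: three}
\begin{gathered}
\mu_t(x_1,x_1)-\mu_t^\chi(h,h),\qquad\mu_t(x_2,x_2)-\mu_t^{\overline\chi}(h,h),\\
\mu_t(x_1,h)-\mu_t^\chi(h,x_2)
\end{gathered}
\end{equation}
for some monomial $\mu_t$.
Take $Y$ and $\omega_t$ from Lemma \ref{lemma: minimax}, and apply Lemma \ref{lemma: model} with $\delta<\varepsilon/(3N)$.
Let $(v_k)_k$ implement $m_\chi$ on the resulting algebra $B$.
For every $q\in B$, we have
\[
v_kqv_k^*-m_\chi(q)\to0,\qquad v_k^*qv_k-m_{\overline\chi}(q)\to0,\qquad v_kq-m_\chi(q)v_k\to0.
\]
Choose $k$ so large that $\Xi$ maps these three differences, for each $q=q_t$, to elements of norm at most $\delta$.
Set $z_1=v_k^*$, $z_2=v_k$ and $x_n=(x_n^{z_1},x_n^{z_2})$.
Lemma \ref{lemma: model} gives $\limsup_n\|\omega_t[P_t\circ x_n]\|\leq3\delta$ for all $t$.
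By Lemma \ref{lemma: minimax}, some $x\in A^2$ satisfies $\sum_t\|P_t(x)\|\leq\varepsilon$.

We may assume that the set $\mathcal F$ of Notation \ref{notation: countable} is closed under multiplication by $\chi$.
By the previous paragraph, there are $x_{1,n},x_{2,n}\in A$ for which the three expressions in \eqref{eq: three}, with $h=h_n$, tend to zero for every monomial in $\mathfrak M$.
Apply Lemma \ref{lemma: limit} and Remark \ref{rmk: character} to the first two expressions.
We obtain isometries $w_1,w_2\in F$ with $\widetilde\alpha_g(w_1)=\chi(g)w_1$, such that for $f\in\mathcal F$ the sequences $(\alpha_f(x_{1,n}))_n$ and $(\alpha_f(x_{2,n}))_n$ represent $(\int\chi f)w_1$ and $(\int\overline\chi f)w_2$.
For the monomial $(1,1,1,f,f')$, the third expression gives
\[
\alpha_f(x_{1,n})^*\alpha_{f'}(h_n)-\alpha_{\chi f}(h_n)^*\alpha_{\chi f'}(x_{2,n})\longrightarrow0.
\]
In $F$, this says that $\overline{(\int\chi f)}\,(\int f')\,(w_1^*-w_2)=0$.
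Choosing $f,f'\in\mathcal F$ for which both integrals are non-zero, we get $w_1^*=w_2$.
Hence $w_1$ is unitary.
\end{proof}

\begin{rmk}\label{rmk: coefficients}
Trivial coefficients do not suffice in Theorems \ref{thm: absorption}, \ref{thm: shift} and \ref{thm: abelian}.
An irrational rotation of the circle has a $\Z$-stable crossed product, although $C(\mathbb T)$ is not $\Z$-stable.
Kirchberg and Sierakowski \cite[Example 6.3]{KS} exhibit a separable, strongly purely infinite \cstar-algebra with a maximal tensor product that is not purely infinite.
By Corollary \ref{cor: trivial-group}, this behaviour is shared by every separable purely infinite \cstar-algebra that does not absorb $\Oinf$.
Finally, the action of $(\mathbb Z/2\mathbb Z)^2$ on $M_2$ by conjugation with the Pauli matrices has crossed product $M_4$, so its dual action is pointwise inner.
It does not have the abelian Rokhlin property, since $F_\infty(M_2)$ carries the trivial action.
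\end{rmk}

\begin{thebibliography}{99}

\bibitem{Arv77} W.~Arveson, \emph{Notes on extensions of \cstar-algebras}, Duke Math. J. 44 (1977).

\bibitem{CNS} J.~Christensen, R.~Neagu and G.~Szab\'o, \emph{On a Rokhlin property for abelian group actions on \cstar-algebras}, arXiv preprint (2025).

\bibitem{Con76} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{DT09} M.~Dadarlat and A.~S.~Toms, \emph{$\Z$-stability and infinite tensor powers of \cstar-algebras}, Adv. Math. 220 (2009).

\bibitem{DD63} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de \cstar-alg\`ebres}, Bull. Soc. Math. France 91 (1963).

\bibitem{Fan72} K.~Fan, \emph{A minimax inequality and applications}, in Inequalities III, Academic Press (1972).

\bibitem{GS} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem}, Acta Math. 232 (2024).

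\bibitem{HM26} C.~Houdayer and A.~Marrakchi, \emph{The classification of flows on $\mathrm{II}_1$ factors and Connes' bicentralizer problem}, arXiv:2609.11462.

\bibitem{Kas88} G.~G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem{KP00} E.~Kirchberg and N.~C.~Phillips, \emph{Embedding of exact \cstar-algebras in the Cuntz algebra $\mathcal O_2$}, J. reine angew. Math. 525 (2000).

\bibitem{KR00} E.~Kirchberg and M.~R{\o}rdam, \emph{Non-simple purely infinite \cstar-algebras}, Amer. J. Math. 122 (2000).

\bibitem{KR02} E.~Kirchberg and M.~R{\o}rdam, \emph{Infinite non-simple \cstar-algebras: absorbing the Cuntz algebra $\Oinf$}, Adv. Math. 167 (2002).

\bibitem{KS} E.~Kirchberg and A.~Sierakowski, \emph{Filling families and strong pure infiniteness}, arXiv:1503.08519.

\bibitem{Kis96} A.~Kishimoto, \emph{A Rohlin property for one-parameter automorphism groups}, Comm. Math. Phys. 179 (1996).

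\bibitem{Mar25} A.~Marrakchi, \emph{Kadison's problem for type III subfactors and the bicentralizer conjecture}, Invent. Math. 239 (2025).

\bibitem{MS12} H.~Matui and Y.~Sato, \emph{Strict comparison and $\Z$-absorption of nuclear \cstar-algebras}, Acta Math. 209 (2012).

\bibitem{OAItw} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption}, preprint (2026), github.com/openai/math.

\bibitem{OAIeq} OpenAI, \emph{Equivariant Jiang--Su stability for amenable actions in the unital stably finite case}, preprint (2026), github.com/openai/math.

\bibitem{OAIchar} OpenAI, \emph{The Kirchberg--R{\o}rdam character criterion}, preprint (2026), github.com/openai/math.

\bibitem{OAIpi} OpenAI, \emph{Weak pure infiniteness and O-infinity absorption}, preprint (2026), github.com/openai/math.

\bibitem{Ror04} M.~R{\o}rdam, \emph{The stable and the real rank of $\Z$-absorbing \cstar-algebras}, Internat. J. Math. 15 (2004).

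\bibitem{RW10} M.~R{\o}rdam and W.~Winter, \emph{The Jiang--Su algebra revisited}, J. reine angew. Math. 642 (2010).

\bibitem{Sza18} G.~Szab\'o, \emph{Strongly self-absorbing \cstar-dynamical systems}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{Sza18kp} G.~Szab\'o, \emph{Equivariant Kirchberg--Phillips-type absorption for amenable group actions}, Comm. Math. Phys. 361 (2018).

\bibitem{Sza19} G.~Szab\'o, \emph{Rokhlin dimension: absorption of model actions}, Anal. PDE 12 (2019).

\bibitem{Win12} W.~Winter, \emph{Nuclear dimension and $\Z$-stability of pure \cstar-algebras}, Invent. Math. 187 (2012).

\end{thebibliography}

\end{document}
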